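\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\id}{Id}
\newcommand{\Real}{\mathbb R}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Lb}{\mathbf L}
\newcommand{\Mb}{\mathbf M}
\newcommand{\ind}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The nonlinear variational wave equation]{A short construction of the
conservative semigroup for the nonlinear variational wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

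\begin{abstract}
We give a short, self-contained proof of the theorem of Holden and Raynaud that
the equation $u_{tt}-c(u)(c(u)u_x)_x=0$ has a global semigroup of conservative
solutions, for initial data whose energy densities may be singular measures.
Taking square roots of the unknowns in characteristic coordinates turns the
equation into a cubic system without algebraic constraints. Allowing
relabelings that are not invertible turns every curve of constant time into the
diagonal, so that only a noncharacteristic Cauchy problem has to be solved. When
$c'$ is locally Lipschitz, the semigroup property follows from uniqueness for
this problem. A selection argument covers all $c\in C^1$ with
$0<\kappa^{-1}\le c\le\kappa$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The nonlinear variational wave equation (NVW)
\begin{equation}\label{eq:nvw}
  u_{tt}-c(u)(c(u)u_x)_x=0
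\end{equation}
was proposed by Saxton \cite{Sax} as a model for the director field of a nematic
liquid crystal. It is the Euler--Lagrange equation of the action
$\iint(u_t^2-c(u)^2u_x^2)\,dxdt$. Throughout the paper
\begin{equation}\label{eq:c}
  c\in C^1(\Real),\qquad 0<\kappa^{-1}\le c\le\kappa .
\end{equation}
The derivatives of a smooth solution can blow up in finite time \cite{GHZ}, and
there is more than one way to continue the solution afterwards. We are concerned
with the continuation that conserves the energy.

Weak solutions were studied by Zhang and Zheng, see, e.g., \cite{ZZ}. Bressan and
Zheng \cite{BZ} used characteristic coordinates to construct conservative
solutions with data in $H^1\times L^2$, and Bressan, Chen and Zhang \cite{BCZ}
proved that these are unique. The space $H^1\times L^2$ does not record energy
that has concentrated on a null set. Holden and Raynaud \cite{HR} added the energy
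measures to the state and obtained a semigroup. Their scheme was later adapted to
a regularized system by Grunert and Reigstad \cite{GR}. The purpose of this paper
is to prove the theorem of \cite{HR} in a simpler way.

To state it, let $R=u_t+c(u)u_x$ and $S=u_t-c(u)u_x$. The state space $\D$
consists of all $\zeta=(u,R,S,\mu,\nu)$ such that $u,R,S\in L^2(\Real)$, the
measures $\mu,\nu$ are finite nonnegative Radon measures, and
\begin{equation}\label{eq:D}
  u_x=\frac{R-S}{2c(u)},\qquad
  \mu_{\rm ac}=\frac14R^2\,dx,\qquad \nu_{\rm ac}=\frac14S^2\,dx .
\end{equation}
The following statement contains the main result of \cite{HR}, Theorem 7.9,
together with its companion, Theorem 7.10.

\begin{theorem}\label{th:main}
Assume \eqref{eq:c}. There are mappings $\bar S_T\colon\D\to\D$, $T\in\Real$, with
$\bar S_0=\id$ and
\begin{equation}\label{eq:semigroup}
  \bar S_{T+T'}=\bar S_{T'}\circ\bar S_{T}\qquad\text{for all }T,T'\ge0,
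\end{equation}
such that, for every $\zeta_0\in\D$, the trajectory
$(u,R,S,\mu,\nu)(t)=\bar S_t\zeta_0$ has the following properties.
\begin{enumerate}
\item[(i)] The function $u$ is continuous on $\Real^2$, and $R,S,\mu,\nu$ are
  continuous in $t$ when tested against functions in $C_c(\Real)$.
\item[(ii)] We have $R=u_t+c(u)u_x$, $S=u_t-c(u)u_x$, and $u$ is a weak solution
  of \eqref{eq:nvw}:
  \begin{equation}\label{eq:weak}
    \iint\Big((\phi_t-(c(u)\phi)_x)R+(\phi_t+(c(u)\phi)_x)S\Big)\,dxdt=0
    \quad\text{for all }\phi\in C_c^\infty(\Real^2).
  \end{equation}
\item[(iii)] As distributions on $\Real^2$,
  \begin{equation}\label{eq:cons}
    (\mu+\nu)_t-\big(c(u)(\mu-\nu)\big)_x=0,\qquad
    \Big(\frac{\mu-\nu}{c(u)}\Big)_t-(\mu+\nu)_x=0 .
  \end{equation}
\item[(iv)] The energy $\mu(t)(\Real)+\nu(t)(\Real)$ is constant. For almost every
  $t$, the singular parts of $\mu(t)$ and $\nu(t)$ give no mass to the set
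  $\{c'(u)\ne0\}$.
\end{enumerate}
If $c'$ is locally Lipschitz, then \eqref{eq:semigroup} holds for all real $T,T'$.
\end{theorem}

The standing assumption in \cite{HR} is \eqref{eq:c}, but the contraction argument
in \cite[Theorem 4.8]{HR} uses that $c'$ is locally Lipschitz. In that case our
proof ends in Section \ref{sec:relabel}, and it produces the same semigroup.
Section \ref{sec:C1} is needed only when $c'$ is not locally Lipschitz.

We now describe the two changes that shorten the proof. In \cite{HR}, the time
$t$, the position $x$, the value $U$ of the solution and two energy potentials
$J,K$ are regarded as functions of characteristic coordinates $(X,Y)$. They solve
a second order system, subject to constraints such as $x_X\ge0$, $J_X\ge0$ and
$2x_XJ_X=(c(U)U_X)^2$. Our first change is to use signed square roots of
$x_X,J_X,x_Y,J_Y$, suitably weighted, as unknowns. They solve the cubic system
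\eqref{eq:sys}, and the constraints hold identically. Moreover, the delicate point
in the proof of \eqref{eq:weak}, that concentrated energy does not contribute,
reduces to the fact that the derivative of a Lipschitz function vanishes almost
everywhere on its zero set.

The second change is to give up the nondegeneracy conditions $x_X+J_X>0$ and
$x_Y+J_Y>0$, and to allow relabelings $(X,Y)\mapsto(f(X),g(Y))$ in which $f$ and
$g$ are merely nondecreasing. A curve of constant time may contain characteristic
segments, but relabeling by its own two components always turns it into the
diagonal. We therefore prescribe data on the diagonal only, and we solve the system
by the usual Picard iteration in a space of bounded functions. There is no need for
an existence theory on partly characteristic curves, for the spaces of Lagrangian
data in \cite{HR} and the equivariance of the mappings between them, or for a
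quotient by the relabeling group. The $L^2$ estimates along curves in \cite{HR} are
replaced by the elementary inequality \eqref{eq:speed}.

Several ingredients are taken from earlier work. The characteristic coordinates
come from \cite{BZ}, whose unknowns are essentially polar coordinates for ours. The
space $\D$, the potentials and their use in the a priori estimate, the choice of
level curves, and the idea of proving \eqref{eq:semigroup} by relabeling come from
\cite{HR}. For equations with one family of characteristics, the derivative of the
flow was written as a square by Bressan, Zhang and Zheng \cite{BZZ}, Lenells
\cite{Len} and Lee \cite{Lee}. The selection in Section \ref{sec:C1} is the method
of Krylov \cite{Kry}, in the form given by Cardona and Kapitanski \cite{CK}. The
proof of Theorem \ref{th:main} does not rely on any result of these papers.

All functions below are Borel and defined at every point. We often use the
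substitution rule
\[
  \int_{f(s_1)}^{f(s_2)}F(y)\,dy=\int_{s_1}^{s_2}F(f(s))f'(s)\,ds
\]
for monotone Lipschitz functions $f$. It implies that $f'=0$ a.e.\ on the preimage
of a null set, and that a set on which $f'=0$ a.e.\ has a null image.

\section{A cubic system for the NVW equation}\label{sec:system}

For motivation, let $u$ be a smooth solution, and choose coordinates $(X,Y)$ in
which the forward characteristics are horizontal and the backward ones are
vertical. With $U(X,Y)=u(t,x)$ we have $x_X=ct_X$, $x_Y=-ct_Y$, $U_X=Rt_X$ and
$U_Y=St_Y$. Put
\[
  \sigma=\sqrt{c(U)},\qquad\gamma=\frac{c'(U)}{4\sigma^3},
\]
and write $t_X=a^2/\sigma$, $t_Y=-p^2/\sigma$, $b=Ra$, $q=-Sp$. One is led to
\begin{subequations}\label{eq:sys}
\begin{align}
  a_Y&=\gamma p^2b,& b_Y&=\gamma q^2a,& U_Y&=pq/\sigma,\label{eq:sysY}\\
  p_X&=\gamma a^2q,& q_X&=\gamma b^2p,& U_X&=ab/\sigma.\label{eq:sysX}
\end{align}
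\end{subequations}
We take this system as our starting point, since only the passage from
\eqref{eq:sys} to \eqref{eq:nvw} is needed.

\begin{definition}\label{def:sol}
Let $\Omega=\{\abs{X-Y}<L\}$ with $0<L\le\infty$. A function $V=(U,a,b,p,q)$ is a
solution in $\Omega$ if it is bounded on each strip $\abs{X-Y}\le L'$ with $L'<L$,
and if, in integrated form, \eqref{eq:sysY} holds on every vertical line and
\eqref{eq:sysX} holds on every horizontal line.
\end{definition}

We call a form $A\,dX+B\,dY$ \emph{regular} if, on compact sets, $A$ and $B$ are
bounded, $A$ is uniformly Lipschitz in $Y$, and $B$ is uniformly Lipschitz in $X$.
It is \emph{closed} if $A_Y=B_X$ a.e. A \emph{monotone curve} is a Lipschitz curve
whose two components are nondecreasing.

\begin{lemma}\label{lem:forms}
A closed regular form in $\Omega$ has a potential, that is, a locally Lipschitz
function whose increment along every monotone curve is the integral of the form.
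\end{lemma}

\begin{proof}
By Fubini's theorem the integral around every coordinate rectangle in $\Omega$
vanishes. We may therefore define the potential by integrating along horizontal and
vertical segments. The integral over a monotone arc of parameter length
$\varepsilon$ differs by $O(\varepsilon^2)$ from the integral over the horizontal
and vertical segments joining its endpoints: freeze $Y$ in $A$ and $X$ in $B$, and
use the substitution rule. Sum over a partition and let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{lem:pot}
For every solution there are potentials $t,x,J,K$ with
\begin{equation}\label{eq:pot}
\begin{aligned}
  dt&=\frac1\sigma(a^2dX-p^2dY),&\qquad dx&=\sigma(a^2dX+p^2dY),\\
  dK&=\frac1{2\sigma}(b^2dX-q^2dY),& dJ&=\frac\sigma2(b^2dX+q^2dY).
\end{aligned}
\end{equation}
Moreover, $W(U)$ is a potential of $ab\,dX+pq\,dY$, where
$W(v)=\int_0^v\sqrt{c}$.
\end{lemma}

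\begin{proof}
All five forms are regular. Since $\sigma_X=2\gamma\sigma ab$ and
$\sigma_Y=2\gamma\sigma pq$, we have
\[
  (\sigma a^2)_Y=2\gamma\sigma(abp^2+a^2pq)=(\sigma p^2)_X,\qquad
  \Big(\frac{a^2}\sigma\Big)_Y=\frac{2\gamma}\sigma(abp^2-a^2pq)
  =-\Big(\frac{p^2}\sigma\Big)_X .
\]
This gives $x$ and $t$. The symmetry $(a,p)\leftrightarrow(b,q)$ of \eqref{eq:sys}
gives $J$ and $K$. The last claim follows from the equations for $U$ and from
\begin{equation}\label{eq:ab}
  (ab)_Y=\gamma(b^2p^2+a^2q^2)=(pq)_X. \qedhere
\end{equation}
\end{proof}

Note that $x$ and $J$ are nondecreasing in both variables, while $t$ is
nondecreasing in $X$ and nonincreasing in $Y$.

\begin{definition}\label{def:H}
The set $\HH$ consists of all $Z=(V,t,x)$, where $V$ is a solution in $\Real^2$ and
$t,x$ are potentials as in \eqref{eq:pot}, such that $J$ is bounded and, for some
constant $C$,
\begin{equation}\label{eq:proper}
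  \abs{X-x}+\abs{Y-x}\le C(1+\abs t)\quad\text{on }\Real^2 .
\end{equation}
\end{definition}

By \eqref{eq:proper}, the mapping $\Phi=(t,x)\colon\Real^2\to\Real^2$ is proper, and
$\abs t\to\infty$ as $\abs{X-Y}\to\infty$. Hence $t$ maps each horizontal line, each
vertical line and each line $X+Y=2s$ monotonically onto $\Real$.

\section{Initial data on the diagonal}\label{sec:data}

A \emph{relabeling function} is a nondecreasing Lipschitz function
$f\colon\Real\to\Real$ such that $f-\id$ is bounded. It is surjective, but it need
not be injective. We write $f_\#$ for the push-forward of measures by $f$.

\begin{lemma}\label{lem:push}
Let $f$ be a relabeling function, let $G$ be the set where $f'$ exists and is
positive, and let $\rho$ be bounded. The singular part of $f_\#(\rho\,ds)$ is
$f_\#(\rho\ind_{G^c}\,ds)$, and the density $r$ of its absolutely continuous part is
determined by $r(f)f'=\rho$ a.e.\ on $G$.
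\end{lemma}

\begin{proof}
The set $f(G^c)$ is null. Since $f$ is injective on $G$, the relation $r(f)f'=\rho$
defines $r$ on $f(G)$, and $r\,dx=f_\#(\rho\ind_G\,ds)$ by substitution.
\end{proof}

Given $\zeta\in\D$, we complete the graph of the distribution functions of $\mu$ and
$\nu$ to a curve, filling each jump first in the direction of $\nu$ and then in the
direction of $\mu$. Precisely, put $m^-(x)=\mu((-\infty,x))$ and
$m^+(x)=\mu((-\infty,x])$, define $n^\pm$ in the same way from $\nu$, and let
$\Lambda(\zeta)$ be the set of all $(x,m,n)\in\Real^3$ such that
\[
  (m,n)\in\big(\{m^-(x)\}\times[n^-(x),n^+(x)]\big)\cup
  \big([m^-(x),m^+(x)]\times\{n^+(x)\}\big).
\]

\begin{definition}\label{def:par}
A parametrization of $\zeta$ consists of a Lipschitz path
$(\bar x,m,n)\colon\Real\to\Lambda(\zeta)$, with nondecreasing components and with
$\bar x-\id$ bounded, and of a bounded function
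$\bar V=(\bar U,\bar a,\bar b,\bar p,\bar q)$ on $\Real$, such that
$\bar U=u(\bar x)$ and, almost everywhere,
\begin{equation}\label{eq:par}
\begin{aligned}
  2\bar\sigma\bar a^2&=\bar x',&\qquad \bar a\bar b&=R(\bar x)\bar a^2,&\qquad
  \bar\sigma\bar b^2&=2m',\\
  2\bar\sigma\bar p^2&=\bar x',& \bar p\bar q&=-S(\bar x)\bar p^2,&
  \bar\sigma\bar q^2&=2n'.
\end{aligned}
\end{equation}
Here $\bar\sigma=\sqrt{c(\bar U)}$.
\end{definition}

The next lemma provides one parametrization from which all others are obtained.

\begin{lemma}\label{lem:L}
Every $\zeta\in\D$ has a parametrization $\Lb\zeta=(x_0,m_0,n_0,V_0)$ with the
following properties.
\begin{enumerate}
\item[(i)] We have $\mu=(x_0)_\#(m_0'\,ds)$ and $\nu=(x_0)_\#(n_0'\,ds)$. The
  function $U_0$ is Lipschitz, and
  \begin{equation}\label{eq:compat}
    W(U_0)'=a_0b_0+p_0q_0\quad\text{a.e.}
  \end{equation}
\item[(ii)] For any parametrization $(\bar x,m,n,\bar V)$ of $\zeta$ there is a
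  relabeling function $h$ such that $\bar x=x_0\circ h$, $\bar U=U_0\circ h$ and, at
  almost every point, for a suitable choice of the two signs,
  \[
    (\bar a,\bar b)=\pm\sqrt{h'}\,(a_0,b_0)\circ h,\qquad
    (\bar p,\bar q)=\pm\sqrt{h'}\,(p_0,q_0)\circ h .
  \]
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1.} We construct $\Lb\zeta$. The set $\Lambda(\zeta)$ is totally ordered
by the componentwise order, and $s=x+\frac12(m+n)$ maps it bijectively onto $\Real$.
Let $(x_0,m_0,n_0)$ be the inverse mapping. Its components are nondecreasing and
satisfy $x_0+\frac12(m_0+n_0)=\id$, so they are Lipschitz and $x_0-\id$ is bounded.
The formulas for $\mu$ and $\nu$ follow by evaluating both sides on half-lines.

Set $U_0=u(x_0)$, $\sigma_0=\sqrt{c(U_0)}$, $a_0=p_0=\sqrt{x_0'/(2\sigma_0)}$ and
\[
  (b_0,q_0)=
  \begin{cases}
    \big(R(x_0)a_0,\,-S(x_0)p_0\big)&\text{where }x_0'>0,\\[1mm]
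    \big(\sqrt{2m_0'/\sigma_0},\,\sqrt{2n_0'/\sigma_0}\,\big)&\text{where }x_0'=0 .
  \end{cases}
\]
By Lemma \ref{lem:push} and \eqref{eq:D}, we have $m_0'=\frac14R(x_0)^2x_0'$ and
$n_0'=\frac14S(x_0)^2x_0'$ a.e.\ where $x_0'>0$. Hence \eqref{eq:par} holds outside a
null set, on which we put $a_0=b_0=p_0=q_0=0$. Then $V_0$ is bounded, by
\eqref{eq:par} and because $u\in H^1$. Finally, substitution shows that $W(U_0)$ is
locally absolutely continuous with derivative
$\sigma_0u_x(x_0)x_0'=(R-S)(x_0)a_0^2=a_0b_0+p_0q_0$.

\textbf{Step 2.} We prove (ii). Let $h=\bar x+\frac12(m+n)$. Since the path lies in
$\Lambda(\zeta)$, we have $(\bar x,m,n)=(x_0,m_0,n_0)\circ h$. The substitution rule
and \eqref{eq:par} then give
\[
  (\bar a^2,\bar a\bar b,\bar b^2)=h'\,(a_0^2,a_0b_0,b_0^2)\circ h\quad\text{a.e.}
\]
These three products determine $(\bar a,\bar b)$ up to sign. The same argument
applies to $(\bar p,\bar q)$.
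\end{proof}

\section{Global solutions of the cubic system}\label{sec:exist}

\begin{lemma}[A priori estimate]\label{lem:apriori}
Let $V$ be a solution in $\{\abs{X-Y}<L\}$, $L<\infty$, and let $V_0(s)=V(s,s)$. Then
$\abs V$ is bounded by a constant that depends only on $L$, $\kappa$,
$\sup\abs{V_0}$, and a bound for $\abs{c'}$ on a compact interval determined by these
three numbers.
\end{lemma}

\begin{proof}
We compute the increment of $x+2J$ from $(Y,Y)$ to $(X,X)$, first through the corner
$(X,Y)$ and then along the diagonal:
\[
  \int_Y^X\sigma(a^2+b^2)(s,Y)\,ds+\int_Y^X\sigma(p^2+q^2)(X,s)\,ds
  =\int_Y^X\sigma_0(a_0^2+b_0^2+p_0^2+q_0^2)\,ds .
\]
The two integrals on the left have the same sign, so both are bounded. Now
$U_Y=pq/\sigma$ bounds $U$, and hence $\gamma$. On a vertical line, $(a,b)$ solves a
linear system whose coefficients $\gamma p^2$, $\gamma q^2$ have bounded integrals,
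so Gronwall's lemma bounds $(a,b)$. The same argument on horizontal lines bounds
$(p,q)$.
\end{proof}

\begin{theorem}\label{th:exist}
Let $c'$ be locally Lipschitz. Two solutions in $\Real^2$ that agree on the diagonal
are equal. If $V_0$ is bounded, $U_0$ is Lipschitz and \eqref{eq:compat} holds, then
there is a solution in $\Real^2$ with $V(s,s)=V_0(s)$.
\end{theorem}

\begin{proof}
We leave out the equation for $U_X$ and write the other five as
\begin{equation}\label{eq:int}
\begin{aligned}
  (U,a,b)(X,Y)&=(U_0,a_0,b_0)(X)
     +\int_X^Y(pq/\sigma,\gamma p^2b,\gamma q^2a)(X,s)\,ds,\\
  (p,q)(X,Y)&=(p_0,q_0)(Y)+\int_Y^X(\gamma a^2q,\gamma b^2p)(s,Y)\,ds .
\end{aligned}
\end{equation}
The integrands are locally Lipschitz functions of $V$. If $D(r)$ is the supremum over
$\abs{X-Y}\le r$ of the difference of two solutions with the same data, then
$D(r)\le C\int_0^rD$ for bounded $r$. Hence $D=0$.

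The right-hand side of \eqref{eq:int} is a contraction on a ball in the space of
bounded Borel functions on $\abs{X-Y}\le\delta$, where $\delta>0$ depends only on a
bound for $V_0$. Restarting from lines parallel to the diagonal, we solve
\eqref{eq:int} on a maximal strip $\abs{X-Y}<L$, and $V$ is unbounded if $L<\infty$.

The identity \eqref{eq:ab} uses only \eqref{eq:int}, so $ab\,dX+pq\,dY$ has a
potential. By \eqref{eq:compat} we can take it equal to $W(U)$ on the diagonal. It
then equals $W(U)$ everywhere, because $W(U)_Y=pq$ on each vertical line. Thus the
omitted equation holds as well, and Lemma \ref{lem:apriori} gives $L=\infty$.
\end{proof}

Until the proof of Theorem \ref{th:main} in Section \ref{sec:relabel} we assume only
\eqref{eq:c}.

\begin{definition}\label{def:A}
Let $\zeta\in\D$ and $\Lb\zeta=(x_0,m_0,n_0,V_0)$. We denote by
$\A(\zeta)\subset\HH$ the set of all $Z=(V,t,x)$, where $V$ is a solution in $\Real^2$
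with $V(s,s)=V_0(s)$, and the potentials are normalized by $t(s,s)=0$ and
$x(s,s)=x_0(s)$.
\end{definition}

\begin{proof}[Proof that Definition \ref{def:A} is well posed]
By \eqref{eq:par} we have $dt=0$, $dx=x_0'\,ds$ and $dJ=(m_0'+n_0')\,ds$ on the
diagonal. So the normalization is possible, and $J$ is bounded on the diagonal, hence
everywhere by monotonicity. On horizontal and vertical lines, $t$ is monotone and
$\abs{dx}\le\kappa\abs{dt}$. Therefore
\begin{equation}\label{eq:speed}
  \abs{x(X,Y)-x_0(X)}\le\kappa\abs{t(X,Y)},\qquad
  \abs{x(X,Y)-x_0(Y)}\le\kappa\abs{t(X,Y)} .
\end{equation}
This gives \eqref{eq:proper}, with a constant depending only on $\zeta$ and $\kappa$.
\end{proof}

\section{Back to the original variables}\label{sec:back}

In this section we fix $Z\in\HH$. For $T\in\Real$ let
\[
  Y_T(X)=\max\{Y\mid t(X,Y)=T\},\qquad X_T(Y)=\min\{X\mid t(X,Y)=T\},
\]
and define the curve $\Gamma_T=(\X,\Y)$ by
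\[
  \X(s)=\min\{X\mid t(X,2s-X)\ge T\},\qquad \Y(s)=2s-\X(s).
\]
We have $t=T$ on $\Gamma_T$. The set $\{t=T\}$ may contain rectangles, and $\Gamma_T$
follows their left and upper sides.

\begin{lemma}\label{lem:level}
The following statements hold.
\begin{enumerate}
\item[(i)] $\X$ and $\Y$ are relabeling functions. A point of $\{t=T\}$ that lies
  straight above, or straight to the left of, a point of $\Gamma_T$ belongs to
  $\Gamma_T$.
\item[(ii)] If $F$ is nonnegative, or bounded with compact support, then
  \begin{align}
    \int_{\Gamma_T}F\,dX&=\int F(X,Y_T(X))\,dX,&
    \int_{\Gamma_T}F\,dY&=\int F(X_T(Y),Y)\,dY,\label{eq:graph}\\
    \int\!\!\int_{\Gamma_T}F\,dX\,dT&=\iint F\,\frac{p^2}\sigma\,dXdY,&
    \int\!\!\int_{\Gamma_T}F\,dY\,dT&=\iint F\,\frac{a^2}\sigma\,dXdY.\label{eq:slice}
  \end{align}
\item[(iii)] Fix $T$. For almost every $X$, the functions $x,U,a,b$ are constant on
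  the interval $\{Y\mid t(X,Y)=T\}$. For almost every $Y$, the functions $x,U,p,q$ are
  constant on the interval $\{X\mid t(X,Y)=T\}$.
\item[(iv)] There is a unique function $u$ on $\Real^2$ with $u\circ\Phi=U$, and it is
  continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
Where there are two symmetric claims, we prove the first.

(i) Let $s<s'$. By monotonicity, $t\ge T$ at $(\X(s'),2s-\X(s'))$ and at
$(2s'-\Y(s),\Y(s))$. Hence $\X(s)\le\X(s')$ and $\Y(s)\le\Y(s')$. As $\X+\Y=2\id$, both
functions are Lipschitz, and $\X-\Y$ is bounded by \eqref{eq:proper}. If
$t(\X(s),Y)=T$ with $Y\ge\Y(s)$, put $s'=\frac12(\X(s)+Y)\ge s$. Then
$\X(s')\le\X(s)$ by minimality, so $\Gamma_T(s')=(\X(s),Y)$.

(ii) If $\X'(s)>0$, the vertical line through $\Gamma_T(s)$ meets $\Gamma_T$ only once,
so $\Y(s)=Y_T(\X(s))$ by (i). Substitution gives \eqref{eq:graph}. The function
$Y_T(X)$ is Borel in $(T,X)$, since $Y_T(X)\ge Y$ if and only if $t(X,Y)\ge T$. Now
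integrate \eqref{eq:graph} in $T$, and for fixed $X$ substitute $T=t(X,Y)$. We obtain
\eqref{eq:slice}, because $t_Y=-p^2/\sigma$ and $Y_{t(X,Y)}(X)=Y$ wherever $t_Y\ne0$.

(iii) On the interval we have $p=0$ a.e., so $x,U,a$ are constant. If the interval is
not a point, it contains a rational $Y$. For each rational $Y$ we have
$a^2=\sigma t_X=0$ for almost every $X$ with $t(X,Y)=T$. Thus, for almost every $X$,
either the interval is a point or $a=0$ on it. In both cases $b$ is constant.

(iv) Join two points with the same image under $\Phi$ by a horizontal and a vertical
segment. One of the functions $x$, $t$ is monotone along this path, hence constant on
it. So $a=0$ a.e.\ on the horizontal segment and $p=0$ a.e.\ on the vertical one, and
$U$ is constant on the path. By (i) and \eqref{eq:proper}, $x$ maps each $\Gamma_T$
onto $\Real$, so $\Phi$ is surjective and $u$ is well defined. Since $\Phi$ is proper,
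$u^{-1}(E)=\Phi(U^{-1}(E))$ is closed whenever $E$ is closed.
\end{proof}

\begin{definition}\label{def:M}
The state of $Z$ at time $T$ is $\Mb_TZ=(u(T,\cdot),R,S,\mu,\nu)$, where, for
$\phi\in C_c(\Real)$,
\begin{equation}\label{eq:M}
\begin{aligned}
  \int\phi R\,dx&=\int_{\Gamma_T}\phi(x)\,2\sigma ab\,dX,&\qquad
  \int\phi\,d\mu&=\int_{\Gamma_T}\phi(x)\,\frac\sigma2b^2\,dX,\\
  \int\phi S\,dx&=-\int_{\Gamma_T}\phi(x)\,2\sigma pq\,dY,&
  \int\phi\,d\nu&=\int_{\Gamma_T}\phi(x)\,\frac\sigma2q^2\,dY.
\end{aligned}
\end{equation}
\end{definition}

\begin{lemma}\label{lem:M}
The state $\Mb_TZ$ is well defined, has energy $\sup J-\inf J$, and satisfies all the
conditions in the definition of $\D$ except possibly $u\in L^2$. It has a
parametrization with
\begin{equation}\label{eq:trace}
  (\bar x,\bar U)=(x,U)\circ\Gamma_T,\quad
  (\bar a,\bar b)=\sqrt{\X'}\,(a,b)\circ\Gamma_T,\quad
  (\bar p,\bar q)=\sqrt{\Y'}\,(p,q)\circ\Gamma_T .
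\end{equation}
\end{lemma}

\begin{proof}
The curve $\Gamma_T$ lies in a strip. So $\bar V$ is bounded, if we set $\X'=\Y'=0$
where the derivatives do not exist, and $\bar x$ is a relabeling function by
\eqref{eq:proper}. Since $dt=0$ along $\Gamma_T$, Lemma \ref{lem:pot} gives
\[
  \bar x'=2\bar\sigma\bar a^2=2\bar\sigma\bar p^2,\qquad
  \bar\sigma\bar U'=\bar a\bar b+\bar p\bar q\qquad\text{a.e.}
\]
Put $m(s)=\frac12\int_{-\infty}^s\bar\sigma\bar b^2$ and
$n(s)=\frac12\int_{-\infty}^s\bar\sigma\bar q^2$, so that $\mu=\bar x_\#(m'\,ds)$ and
$\nu=\bar x_\#(n'\,ds)$. The energy is the increment of $J$ along $\Gamma_T$, which is
$\sup J-\inf J$ by monotonicity.

The products $\bar a\bar b$ and $\bar p\bar q$ vanish a.e.\ where $\bar x'=0$. By Lemma
\ref{lem:push}, the formulas \eqref{eq:M} therefore define functions $R,S$, and
\eqref{eq:par} holds. Where $\bar x'>0$ we get $m'=\frac14R(\bar x)^2\bar x'$ and
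$n'=\frac14S(\bar x)^2\bar x'$ a.e. The same lemma now gives the last two identities in
\eqref{eq:D}, and in particular $R,S\in L^2$. The first identity follows by integrating
$\bar U'=\frac{R-S}{2c(u)}(\bar x)\,\bar x'$.

It remains to see that $(\bar x,m,n)$ lies in $\Lambda(\Mb_TZ)$. Let
$[s_1,s_2]=\bar x^{-1}(y)$. Then $(m,n)$ equals $(m^-,n^-)(y)$ at $s_1$ and
$(m^+,n^+)(y)$ at $s_2$. By monotonicity, $x$ is constant on the rectangle with corners
$\Gamma_T(s_1)$ and $\Gamma_T(s_2)$, and hence so is $t$. By Lemma \ref{lem:level}(i),
$\Gamma_T$ passes through the upper left corner. Before that corner $\X$, and thus $m$,
is constant. After it $\Y$, and thus $n$, is constant.
\end{proof}

\begin{theorem}\label{th:weak}
Let $\zeta_0\in\D$ and $Z\in\A(\zeta_0)$. Then $\Mb_0Z=\zeta_0$, all the states
$\Mb_TZ$ belong to $\D$, and they have the properties \textup{(i)--(iv)} of Theorem
\ref{th:main}.
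\end{theorem}

\begin{proof}
\textbf{Step 1.} We prove the initial condition and the continuity in time. Write the
integrals in \eqref{eq:M} in the form \eqref{eq:graph}. Since $t=0$ on the diagonal,
Lemma \ref{lem:level}(iii) allows us to replace $\Gamma_0$ by the diagonal. Then
\eqref{eq:par} and Lemma \ref{lem:L}(i) give $\Mb_0Z=\zeta_0$.

As $T'\to T$, the points $Y_{T'}(X)$ stay bounded and accumulate only in
$\{Y\mid t(X,Y)=T\}$, and similarly for $X_{T'}(Y)$. By Lemma \ref{lem:level}(iii) the
integrands converge a.e. They are uniformly bounded and supported in a fixed compact
set, because $\Phi$ is proper. Together with Lemma \ref{lem:level}(iv), this proves
property (i). Being weakly continuous and bounded in $L^2$, the functions $R$ and $S$
belong to $L^\infty(\Real;L^2(\Real))$.

\textbf{Step 2.} We derive one identity from which all the equations follow. For
$\phi\in C_c^\infty(\Real^2)$, the function $\psi=\phi\circ\Phi$ is Lipschitz with
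compact support, and
\[
  \psi_X=\frac{a^2}\sigma(\phi_t+c\phi_x),\qquad
  \psi_Y=-\frac{p^2}\sigma(\phi_t-c\phi_x).
\]
For any regular form $\omega=A\,dX+B\,dY$, formula \eqref{eq:slice} and an integration
by parts give
\begin{multline}\label{eq:master}
  \int\!\!\int_{\Gamma_T}\Big((\phi_t-c\phi_x)A\,dX+(\phi_t+c\phi_x)B\,dY\Big)\,dT\\
  =\iint(B\psi_X-A\psi_Y)\,dXdY=\iint(A_Y-B_X)\psi\,dXdY .
\end{multline}
For the closed forms $\omega=dJ$ and $\omega=dK$, this is exactly \eqref{eq:cons}.

Next take $\omega=U\,dx$. On $\Gamma_T$ we have $A\,dX=B\,dY=\frac12U\,dx$, while
$A_Y-B_X=a^2pq-abp^2$. Using \eqref{eq:slice} and \eqref{eq:M} once more, we get
\[
  \iint u\phi_t\,dxdt=\iint(a^2pq-abp^2)\psi\,dXdY=-\frac12\iint(R+S)\phi\,dxdt .
\]
Thus $u_t=\frac12(R+S)$, which with \eqref{eq:D} gives the formulas for $R$ and $S$ in
property (ii). As $u$ is continuous, it also gives
$\|u(T)-u(0)\|_{L^2}\le C\abs T$ for every $T$. Hence $\Mb_TZ\in\D$.

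\textbf{Step 3.} We treat the concentrated energy. On each vertical line $a$ is locally
Lipschitz, so $\gamma p^2b=a_Y=0$ a.e.\ where $a=0$. Arguing in the same way with $p$,
we find
\begin{equation}\label{eq:null}
  \gamma bp=0\ \text{ a.e.\ on }\{a=0\},\qquad \gamma aq=0\ \text{ a.e.\ on }\{p=0\}.
\end{equation}
By Lemma \ref{lem:push}, the singular part $\mu_{\rm s}(T)$ is obtained by inserting
$\ind_{\{a=0\}}$ in \eqref{eq:M}. Hence
\[
  \int\!\!\int\abs{c'(u)}\,d\mu_{\rm s}(T)\,dT
  =\frac12\iint_{\{a=0\}}\abs{c'(U)}\,b^2p^2\,dXdY=0,
\]
and likewise for $\nu$. With Lemma \ref{lem:M}, this proves property (iv).

\textbf{Step 4.} We prove \eqref{eq:weak}. Take $\omega=2\sigma(ab\,dX-pq\,dY)$. By
\eqref{eq:ab} we have $A_Y=-B_X=2\gamma\sigma(bp+aq)^2$, so \eqref{eq:master} reads
\begin{equation}\label{eq:w1}
  \iint\big((\phi_t-c\phi_x)R+(\phi_t+c\phi_x)S\big)\,dxdt
  =\iint\frac{c'}c(bp+aq)^2\psi\,dXdY .
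\end{equation}
On $\Gamma_T$ we have $ap\ne0$ and $R-S=(bp+aq)/(ap)$ almost everywhere with respect to
$dx=2\sigma a^2dX$, by \eqref{eq:par} and \eqref{eq:trace}. Therefore \eqref{eq:slice},
applied to positive and negative parts, gives
\begin{equation}\label{eq:w2}
  \iint\frac{c'}{2c}(R-S)^2\phi\,dxdt
  =\iint_{\{ap\ne0\}}\frac{c'}c(bp+aq)^2\psi\,dXdY .
\end{equation}
The right-hand sides of \eqref{eq:w1} and \eqref{eq:w2} agree by \eqref{eq:null}. Since
$c(u)_x=\frac{c'}{2c}(R-S)$, the equality of the left-hand sides is \eqref{eq:weak}.
\end{proof}

\section{Relabeling and the semigroup property}\label{sec:relabel}

A \emph{root} of a relabeling function $f$ is a function $\alpha$ that vanishes on some
null set and satisfies $\alpha^2=f'$ at every other point. Its sign is arbitrary.

\begin{definition}\label{def:rel}
Let $Z\in\HH$, and let $f,g$ be relabeling functions with roots $\alpha,\beta$. We
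define $\tilde Z=Z\cdot(f,g)$, suppressing the roots in the notation, by
\begin{align*}
  (\tilde U,\tilde t,\tilde x)(X,Y)&=(U,t,x)(f(X),g(Y)),\\
  (\tilde a,\tilde b)(X,Y)&=\alpha(X)\,(a,b)(f(X),g(Y)),\\
  (\tilde p,\tilde q)(X,Y)&=\beta(Y)\,(p,q)(f(X),g(Y)).
\end{align*}
\end{definition}

\begin{lemma}\label{lem:rel}
We have $\tilde Z\in\HH$ and $\Mb_T\tilde Z=\Mb_TZ$ for all $T$.
\end{lemma}

\begin{proof}
In \eqref{eq:sys} and \eqref{eq:pot}, every $Y$-derivative is homogeneous of degree two
in $(p,q)$, and the equations for $(a,b)$ are linear in $(a,b)$. The symmetric
statement holds for the $X$-derivatives. By substitution, $\tilde Z$ therefore
satisfies these equations on every line, with $\tilde J(X,Y)=J(f(X),g(Y))$. The bounds
on strips and \eqref{eq:proper} persist because $f-\id$ and $g-\id$ are bounded.

Clearly $\tilde u=u$. Since $f$ and $g$ are nondecreasing and surjective, we have
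$g(\tilde Y_T(X))=Y_T(f(X))$ and $f(\tilde X_T(Y))=X_T(g(Y))$. So substitution in
\eqref{eq:graph} shows that the integrals \eqref{eq:M} are unchanged.
\end{proof}

We write $Z^T=(V,t-T,x)$, so that $\Mb_{T'}Z^T=\Mb_{T+T'}Z$.

\begin{lemma}\label{lem:restart}
Let $Z\in\A(\zeta_0)$, $\Gamma_T=(\X,\Y)$ and $Z^*\in\A(\Mb_TZ)$. There is a relabeling
function $h$ such that, for a suitable choice of the four roots,
\[
  Z^T\cdot(\X,\Y)=Z^*\cdot(h,h)\quad\text{on the diagonal.}
\]
\end{lemma}

\begin{proof}
On both sides $t$ vanishes on the diagonal. With nonnegative roots, the other diagonal
values of $Z^T\cdot(\X,\Y)$ are the parametrization \eqref{eq:trace} of $\Mb_TZ$. Those
of $Z^*$ are given by $\Lb(\Mb_TZ)$. Take $h$ and the signs of its two roots from Lemma
\ref{lem:L}(ii), and let all four roots vanish on the exceptional null set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} when $c'$ is locally Lipschitz]
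By Theorem \ref{th:exist}, $\A(\zeta_0)$ has exactly one element $Z$. Define
$\bar S_T\zeta_0=\Mb_TZ$. In view of Theorem \ref{th:weak}, only \eqref{eq:semigroup}
remains. Let $T,T'\in\Real$, and let $Z^*$ be the element of $\A(\bar S_T\zeta_0)$. The
two solutions in Lemma \ref{lem:restart} agree on the diagonal, hence everywhere by
Theorem \ref{th:exist}. By Lemma \ref{lem:rel},
\[
  \bar S_{T+T'}\zeta_0=\Mb_{T'}\big(Z^T\cdot(\X,\Y)\big)
  =\Mb_{T'}\big(Z^*\cdot(h,h)\big)=\bar S_{T'}(\bar S_T\zeta_0).\qedhere
\]
\end{proof}

This is the semigroup of \cite{HR}. Indeed, the identities in the proof of Lemma
\ref{lem:pot} say that $(t,x,U,J,K)$ solves the second order system of
\cite[Section 2]{HR}. The initial curve used there is $(f,g)=(x_0+m_0,x_0+n_0)$. If the
solution of \cite{HR} is composed with $(X,Y)\mapsto(f(X),g(Y))$, it still solves that
system. With $J$ and $K$ normalized as there, it has the same values and first
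derivatives on the diagonal as ours, so the two coincide by Gronwall's lemma. Finally,
\eqref{eq:M} is the formula by which the state is recovered in \cite[Lemma 6.2]{HR}.

\section{Wave speeds of class $C^1$}\label{sec:C1}

We now assume only \eqref{eq:c}, and we do not claim that $\A(\zeta)$ is a single
point. We show that it is compact and that trajectories can be cut and joined. This is
enough to select a semigroup.

\begin{lemma}\label{lem:compact}
The set $\A(\zeta)$ is nonempty and compact for locally uniform convergence.
\end{lemma}

\begin{proof}
Let $c_k\to c$ be mollifications of $c$, with corresponding functions $W_k$ and
$\gamma_k$. Theorem \ref{th:exist} gives solutions $V_k$ for $c_k$ with data
$(W_k^{-1}(W(U_0)),a_0,b_0,p_0,q_0)$. By Lemma \ref{lem:apriori} they are uniformly
bounded on each strip, so the $U_k$ are uniformly Lipschitz there. Along a subsequence,
$U_k$ and hence $\gamma_k(U_k)$ converge locally uniformly.

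Fix $Q=[-L,L]^2$, and let $D(r)$ be the supremum of $\abs{(a,b,p,q)_k-(a,b,p,q)_l}$ over
$Q\cap\{\abs{X-Y}\le r\}$. By \eqref{eq:int},
\[
  D(r)\le C\sup_Q\abs{\gamma_k(U_k)-\gamma_l(U_l)}+C\int_0^rD .
\]
By Gronwall's lemma, $V_k$ converges locally uniformly, and so do the normalized
potentials. The limit belongs to $\A(\zeta)$. The same argument, applied to a sequence
in $\A(\zeta)$ with $c_k=c$, proves compactness.
\end{proof}

The next lemma takes the place of uniqueness.

\begin{lemma}\label{lem:descent}
Let $Z,Z'\in\HH$, and assume that $Z=Z'\cdot(f,g)$ on the diagonal. Then
$Z=\hat Z\cdot(f,g)$ in the whole plane for some $\hat Z\in\HH$. Along the curve
$s\mapsto(f(s),g(s))$, the solutions $\hat Z$ and $Z'$ have the same $U,t,x$, the same
$(a,b)$ outside a null set of vertical lines, and the same $(p,q)$ outside a null set of
horizontal lines.
\end{lemma}

\begin{proof}
On the diagonal we have
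\begin{equation}\label{eq:dom}
  \abs a+\abs b\le C\abs{\alpha(X)},\qquad \abs p+\abs q\le C\abs{\beta(Y)} .
\end{equation}
By linearity and Gronwall's lemma, this holds on every strip, with $C$ depending on the
strip. Hence $U,t,x,J,p,q$ are constant on horizontal segments on which $f$ is constant,
and $U,t,x,J,a,b$ are constant on vertical segments on which $g$ is constant. Put
$f^-(X)=\min f^{-1}(X)$ and $g^-(Y)=\min g^{-1}(Y)$, and define, with $0/0=0$,
\[
  \hat Z(X,Y)=\Big(U,\frac a\alpha,\frac b\alpha,\frac p\beta,\frac q\beta,t,x\Big)
  (f^-(X),g^-(Y)).
\]
If $\alpha(X)\ne0$, then $f^-(f(X))=X$, and similarly for $g$. It follows that $Z$ is
obtained from $\hat Z$ by the formulas of Definition \ref{def:rel}. The substitutions in
the proof of Lemma \ref{lem:rel}, read backwards, show that $\hat Z$ satisfies
\eqref{eq:sys} and \eqref{eq:pot} on every line. (On a line where $\alpha(f^-(X))=0$,
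the equations for $(\hat a,\hat b)=0$ are trivial, and likewise for $(\hat p,\hat q)$.)
By \eqref{eq:dom}, $\hat V$ is bounded on strips. The other bounds are inherited from
$Z$, so $\hat Z\in\HH$. The last assertion holds because
$\hat Z\cdot(f,g)=Z'\cdot(f,g)$ on the diagonal, and the sets $f(\{\alpha=0\})$ and
$g(\{\beta=0\})$ are null.
\end{proof}

Let $\T(\zeta)$ be the set of forward trajectories $\eta=(\Mb_TZ)_{T\ge0}$ with
$Z\in\A(\zeta)$.

\begin{lemma}\label{lem:splice}
Let $\eta\in\T(\zeta)$ and $T>0$.
\begin{enumerate}
\item[(i)] The tail $\eta(T+\cdot)$ belongs to $\T(\eta(T))$.
\item[(ii)] If the tail is replaced by any element of $\T(\eta(T))$, the resulting
  trajectory belongs to $\T(\zeta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Null sets of lines are harmless. On a null set of vertical lines we may redefine $(a,b)$
by solving its linear equations with any bounded data on the diagonal, and we may then
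do the same for $(p,q)$ on a null set of horizontal lines. This affects neither the
other equations, nor the potentials, nor the states.

Let $\eta$ be the trajectory of $Z\in\A(\zeta)$, let $Z^*\in\A(\eta(T))$ be arbitrary,
and take $h$ from Lemma \ref{lem:restart}.

(i) By Lemma \ref{lem:descent}, $Z^T\cdot(\X,\Y)=\hat Z\cdot(h,h)$, where $\hat Z$ agrees
with $Z^*$ on the diagonal up to null sets of lines. After correction on these lines,
$\hat Z\in\A(\eta(T))$. Its trajectory is $\eta(T+\cdot)$ by Lemma \ref{lem:rel}.

(ii) By Lemma \ref{lem:descent} again, $Z^*\cdot(h,h)=\hat Z^T\cdot(\X,\Y)$ for some
$\hat Z\in\HH$ that agrees with $Z$ on $\Gamma_T$ in the sense of that lemma. Take $Z$ on
$\{t<T\}$ and $\hat Z$ on $\{t\ge T\}$. Each horizontal or vertical line passes from one
region to the other once, at a point of $\Gamma_T$, by Lemma \ref{lem:level}(i). The
diagonal lies in the first region. After correction on null sets of lines, we thus
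obtain an element of $\A(\zeta)$. By monotonicity, $\hat t\le T$ in the first region and
$\hat t\ge T$ in the second. So the new state at time $T'$ is $\Mb_{T'}Z$ for $T'<T$, and
it is $\Mb_{T'}\hat Z=\Mb_{T'-T}Z^*$ for $T'>T$. The case $T'=T$ follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} in the general case]
We follow \cite{Kry,CK}. Let $\I_1,\I_2,\dots$ enumerate the functionals
\[
  \I(\eta)=\int_0^\infty e^{-j\tau}\ell(\eta(\tau))\,d\tau,
\]
where $j$ is a positive integer and $\ell$ is the pairing of one of $R,S,\mu,\nu$ with a
function $\phi$ from a countable dense subset of $C_c(\Real)$. Each $\I$ is continuous on
$\A(\zeta)$. Indeed, $\ell$ is bounded in terms of the energy, so we may replace the
weight $e^{-j\tau}\ind_{\{\tau>0\}}$ by some $\chi\in C_c(\Real)$ with a uniformly small
error. By \eqref{eq:slice}, the functional then becomes
$\iint\chi(t)\phi(x)P\,dXdY$ with a monomial $P$ in $a,b,p,q$. By \eqref{eq:speed}, this
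integrand is supported in a compact set independent of $Z$.

Let $\T_0=\T$, and let $\T_k(\zeta)$ be the set of minimizers of $\I_k$ in
$\T_{k-1}(\zeta)$. The corresponding subsets of $\A(\zeta)$ are nonempty, compact and
nested. We choose $Z$ in their intersection and set $\bar S_T\zeta=\Mb_TZ$ for
$T\in\Real$. By Theorem \ref{th:weak}, again only \eqref{eq:semigroup} remains.

The set $\bigcap_k\T_k(\zeta)$ has only one element. For two of its elements have the
same $R,S,\mu,\nu$, by the Weierstrass theorem in the variable $e^{-\tau}$ and continuity
in time, and then the same $u$, because $u_t=\frac12(R+S)$.

Finally, Lemma \ref{lem:splice} holds with $\T_k$ in place of $\T$. Assume this for
$k-1$, let $\eta\in\T_k(\zeta)$, and write
\[
  \I_k(\eta)=\int_0^Te^{-j\tau}\ell(\eta(\tau))\,d\tau+e^{-jT}\I_k(\eta(T+\cdot)).
\]
The tail must minimize $\I_k$ in $\T_{k-1}(\eta(T))$, since otherwise replacing it would
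lower $\I_k(\eta)$. Replacing it by another minimizer leaves $\I_k(\eta)$ unchanged. This
completes the induction. Hence the tail of the trajectory selected for $\zeta$ is the
trajectory selected for $\bar S_T\zeta$, which is \eqref{eq:semigroup}.
\end{proof}

\end{document}
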